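\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\oeq}{\omega_{\textnormal{Eq}}}
\newcommand{\hl}{h_{\textnormal{lin}}}
\newcommand{\Id}{\textnormal{Id}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
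\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short Lagrangian construction of quasi-periodic\\ vortex patches in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hassainia and Roulley proved that the Euler equations in the unit disc have time quasi-periodic vortex patches near the Rankine vortex, for a set of radii of asymptotically full measure. We give a short, self-contained proof of this theorem. We parametrize the boundary by fluid particles, so that the linearized equation has a constant transport speed and differs from a Fourier multiplier by a small operator with analytic kernel. One Newton iteration then replaces the Nash--Moser scheme and the two reducibility schemes nested in it. The patches obtained are real analytic.
\end{abstract}

\tableofcontents

\section{Introduction}
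An ideal fluid in the open unit disc $\mathbb{D}\subset\mathbb{C}$ is described by its vorticity $\boldsymbol{\omega}$, which solves
\begin{equation}\label{euler}
\partial_t\boldsymbol{\omega}+\nabla^\perp\Psi\cdot\nabla\boldsymbol{\omega}=0,\qquad
\Psi(t,w)=\frac1{2\pi}\int_{\mathbb{D}}G(w,\xi)\,\boldsymbol{\omega}(t,\xi)\,dA(\xi),\qquad
G(w,\xi)=\log\Big|\frac{w-\xi}{1-w\overline{\xi}}\Big|.
\end{equation}
By Yudovich's theorem \cite{Y}, the indicator function of a domain remains an indicator function for all times. Such a solution is a vortex patch. The discs $b\mathbb{D}$ with $0<b<1$ are stationary patches, known as Rankine vortices. A moving domain bounded by the polar graph $\theta\mapsto(b^2+2r(t,\theta))^{1/2}e^{\ii\theta}$ is a patch solution exactly when
\begin{equation}\label{eq-r}
\partial_t r(t,\theta)+\partial_\theta\Big[\Psi\Big(t,\big(b^2+2r(t,\theta)\big)^{\frac12}e^{\ii\theta}\Big)\Big]=0,
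\end{equation}
where $\Psi(t,\cdot)$ is the stream function of that domain. This is the Hamiltonian equation studied in \cite{HR}. Its linearization at $r=0$ is solved by $\cos(j\theta-\Omega_j(b)t)$, where
\begin{equation}\label{Omega}
\Omega_j(b)=\tfrac12\big(j-1+b^{2j}\big),\qquad \Omega_{-j}(b)=-\Omega_j(b),\qquad j\geqslant0.
\end{equation}

A single such mode gives rise to uniformly rotating patches. These were found by Burbea \cite{Bu} in the plane, and by de la Hoz, Hassainia, Hmidi and Mateu \cite{HHHM} in the disc. Superposing several modes leads to small divisors. Quasi-periodic patches were constructed for the quasi-geostrophic shallow-water equations in \cite{HmR}, for generalized SQG equations in \cite{HHM,GIP}, and for the planar Euler equations near ellipses and annuli in \cite{BHM,HHR}. Hassainia and Roulley \cite{HR} observed that in the disc the radius $b$ can be used to avoid resonances. The purpose of this paper is to give a simpler proof of their main result, in the following form.

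\begin{theo}\label{main}
Let $0<b_0<b_1<1$ and let $\bS\subset\mathbb{N}^*$ have $d\geqslant1$ elements. There is $\eps_0\in(0,1)$ such that, for each $\mathtt{a}=(\mathtt{a}_j)_{j\in\bS}\in(0,\infty)^d$ with $|\mathtt{a}|\leqslant\eps_0$, one can find a relatively closed, nowhere dense set $\mathcal{C}_\infty\subset(b_0,b_1)$ with
$$\lim_{\mathtt{a}\to0}|\mathcal{C}_\infty|=b_1-b_0$$
and with the following property. For every $b\in\mathcal{C}_\infty$, equation \eqref{eq-r} has a solution
$$r(t,\theta)=\sum_{j\in\bS}\mathtt{a}_j\cos\big(j\theta+\omega_j(b,\mathtt{a})t\big)+\mathtt{p}\big(\omega_{\textnormal{pe}}(b,\mathtt{a})t,\theta\big).$$
The vector $\omega_{\textnormal{pe}}=(\omega_j)_{j\in\bS}$ is Diophantine and tends to $(-\Omega_j(b))_{j\in\bS}$ as $\mathtt{a}\to0$, uniformly in $b\in\mathcal{C}_\infty$. The function $\mathtt{p}:\T^{d+1}\to\R$ is even and real analytic, has zero mean in $\theta$, and satisfies
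$$\forall s\geqslant0,\qquad\|\mathtt{p}\|_{H^s(\T^{d+1})}\leqslant C_s|\mathtt{a}|^{\frac32}.$$
\end{theo}

This contains \cite[Thm.~1.1]{HR}, where the conclusion on the size and regularity of $\mathtt{p}$ is $\|\mathtt{p}\|_{H^s}=o(|\mathtt{a}|)$ for one large $s$. The ratios of the amplitudes are arbitrary. The zero mean condition says that the patch has area $\pi b^2$.

To our knowledge, the proof in \cite{HR} is the only earlier one. It introduces action-angle variables and runs a Nash--Moser scheme with the approximate inverse of Berti and Bolle \cite{BB}. Each step of that scheme calls two further KAM iterations, adapted from \cite{HmR}. The first straightens a transport operator with variable speed, and the second diagonalizes the remainder. Both must come with tame estimates and with estimates on their dependence on the torus. The same architecture is used in recent work such as \cite{FR}. For the $\beta$-plane quasi-geostrophic equation, Geng and Zhou \cite{GZ} obtain analytic solutions by keeping the successive straightening maps in the nonlinear equation, following \cite{CMP}. For a class of forced hyperbolic systems, Alazard and Shao \cite{AS} replace the iterations by paradifferential calculus.

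\medskip
We now describe our proof. Instead of the radial deformation, we look for the motion of the boundary particles, in the form $z(\omega t,x+ct)$ with $z:\T^{d+1}\to\mathbb{C}$ and $(\omega,c)\in\R^{d+1}$. The equation is
$$(\omega\cdot\partial_\varphi+c\,\partial_x)z=V(z),$$
where $V(z)$ is the fluid velocity on the curve. The main point is Lemma \ref{lem-lin}. Up to terms that vanish at a solution, the linearized equation is triangular. It acts on tangential displacements by $\omega\cdot\partial_\varphi+c\,\partial_x$, and on normal displacements by
$$\rho\mapsto(\omega\cdot\partial_\varphi+c\,\partial_x)\rho+\partial_x\int_\T G\big(z(\varphi,x),z(\varphi,y)\big)\rho(\varphi,y)\,dy.$$
Here the speed $c$ is constant and the singular part of the kernel does not depend on $z$. So the operator is a Fourier multiplier plus a small operator with analytic kernel, and nothing has to be straightened.

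Since no composition with a diffeomorphism occurs in the iteration, we can work throughout in Banach algebras of analytic functions, where any polynomial loss is harmless. One Newton step improves at the same time the torus $z$ and a matrix that approximately diagonalizes the operator above (Proposition \ref{prop-step}). The matrix entries decay exponentially in both spatial indices, so the second Melnikov conditions may lose powers of both. This reduces the measure estimate to one convergent sum (Lemma \ref{lem-meas}). Polar coordinates are used only once, at the end.

Several ingredients are borrowed. The use of $b$ as a parameter and the frequencies \eqref{Omega} come from \cite{HR,HHHM}. The Lagrangian contour equation goes back to \cite{ZHR}, and it is classical that it loses no derivative \cite[Ch.~8]{MB}. Using the derivatives of an approximate torus as a frame is the ``automatic reducibility'' of the parametrization method \cite{LGJV}. Correcting a torus and its Floquet frame simultaneously is done in finite dimension in \cite{LV,CFH}, and is in the spirit of Moser \cite{Mo}, who also used reversibility to remove averages. Melnikov conditions that lose spatial derivatives appear in \cite{BBHM}. The measure estimate follows degenerate KAM theory \cite{Ru,BBM}. Our contribution is to show that, in Lagrangian variables, this finite-dimensional scheme applies directly to the patch problem. No result of these papers is used without proof.

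\paragraph{Notations.}
\begin{enumerate}[label=\textbullet]
\item We write $I=[b_0,b_1]$, $\bS=\{j_1,\dots,j_d\}$ and $\oeq=(\Omega_{j_k})_{1\leqslant k\leqslant d}$, and we fix
$$q_0=d+2,\qquad q=q_0+1,\qquad \tau=q_0(d+3),\qquad \sigma_0=\tfrac12|\log b_1|.$$
\item Constants, including those implied by $\lesssim$, depend only on $b_0$, $b_1$ and $\bS$, unless another dependence is indicated.
\item Integrals over $\T=\R/2\pi\Z$ and its powers are averages. The variables are $\varphi\in\T^d$ and $x,y\in\T$. We set $\partial_0=\partial_x$, and $\partial_k=\partial_{\varphi_k}$, $\psi_k=\varphi_k+j_kx$ for $1\leqslant k\leqslant d$.
\item For vectors, $|\cdot|$ is the $\ell^1$ norm and $\langle\cdot\rangle=1+|\cdot|$. For $f,g\in\mathbb{C}$ we set $f\wedge g=\textnormal{Im}(\overline{f}g)$.
\end{enumerate}

\section{Lagrangian reformulation}
In this section we write the equation for the boundary particles and record its symmetry.

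\subsection{Equation satisfied by the boundary particles}
By a \emph{curve} we mean a smooth, positively oriented embedding $z:\T\to\mathbb{D}$. Let $\Psi_z$ be the stream function of the patch that it bounds. This is a $C^1$ function, and the velocity on the curve is $V(z)=(\nabla^\perp\Psi_z)\circ z$. From this definition,
\begin{equation}\label{V-basic}
V(z)\wedge h=-\nabla\Psi_z(z)\cdot h,\qquad V(z\circ\chi)=V(z)\circ\chi
\end{equation}
for every $h\in\mathbb{C}\simeq\R^2$ and every orientation-preserving diffeomorphism $\chi$ of $\T$. For a family of curves $z(\varphi,\cdot)$, we let $V$ act at fixed $\varphi$ and we set
$$\cF(z,\omega,c)=\cD z-V(z),\qquad \cD=\omega\cdot\partial_\varphi+c\,\partial_x.$$
We shall use the divided difference $[z](x,y)=\frac{z(x)-z(y)}{e^{\ii x}-e^{\ii y}}$. For $n\geqslant0$,
\begin{equation}\label{divdiff}
[e^{\ii nx}]=\sum_{p=0}^{n-1}e^{\ii(px+(n-1-p)y)},\qquad [e^{-\ii nx}]=-\sum_{p=1}^{n}e^{-\ii(px+(n+1-p)y)}.
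\end{equation}

\begin{lem}\label{lem-V}
\begin{enumerate}[label=(\roman*)]
\item For every curve $z$,
\begin{equation}\label{V}
V(z)(x)=-\frac12\int_\T e^{\ii(x+y)}\,\frac{[z](x,y)}{\overline{[z](x,y)}}\;\overline{z_x(y)}\,dy+\frac12\int_\T\frac{\big(|z(y)|^2-b^2\big)z_x(y)}{1-\overline{z(x)}z(y)}\,dy.
\end{equation}
\item Assume that $\cF(z,\omega,c)=0$ and that $z(\varphi,\cdot)$ is a reparametrization, smooth in all variables, of the polar graph $\theta\mapsto(b^2+2r(\varphi,\theta))^{1/2}e^{\ii\theta}$. Then $r(\omega t,\theta)$ solves \eqref{eq-r}.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{(i)} Let $D$ be the patch. By Stokes' theorem,
$$\nabla^\perp\Psi_z(w)=2\ii\,\partial_{\overline w}\Psi_z(w)=\frac{\ii}{2\pi}\int_D\Big(\frac1{\overline w-\overline\xi}+\frac{\xi}{1-\overline w\xi}\Big)dA(\xi)
=\frac1{4\pi}\oint_{\partial D}\Big(\frac{w-\xi}{\overline w-\overline\xi}\,d\overline\xi+\frac{|\xi|^2\,d\xi}{1-\overline w\xi}\Big).$$
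By Cauchy's theorem we may replace $|\xi|^2$ by $|\xi|^2-b^2$. Now take $w=z(x)$ and $\xi=z(y)$.

\textbf{(ii)} The curves $Z(t,x)=z(\omega t,x+ct)$ satisfy $\partial_tZ=V(Z)$. If $\widetilde Z(t,\theta)$ is their polar parametrization, then $\partial_t\widetilde Z-V(\widetilde Z)$ is tangent to the curve. Hence, by \eqref{V-basic},
\[\partial_t\big(r(\omega t,\theta)\big)=\partial_t\widetilde Z\wedge\partial_\theta\widetilde Z=V(\widetilde Z)\wedge\partial_\theta\widetilde Z=-\partial_\theta\big[\Psi_{\widetilde Z}(\widetilde Z)\big].\qedhere\]
\end{proof}

\subsection{Reversibility}\label{sec-rev}
We call a complex function $f$ \emph{even} if $f(-\varphi,-x)=\overline{f(\varphi,x)}$, and \emph{odd} if $f(-\varphi,-x)=-\overline{f(\varphi,x)}$. For real functions these are the usual notions. Products obey the usual rule of signs. Conjugation and real part preserve parity, while differentiation and multiplication by $\ii$ reverse it. In particular, $f\wedge g$ and $fg$ have opposite parities. Changing $y$ into $-y$ in \eqref{V} shows that $V(z)$ and $\cF(z,\omega,c)$ are odd when $z$ is even. Consequently $V'(z)h$ is odd when $z$ and $h$ are even.

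\section{Linearization and equilibrium frequencies}
We first compute the linearized operator at an arbitrary family of curves, then at the Rankine vortex. We end with the transversality of the frequencies.

\subsection{Linearized operator}
Let $z$ be a smooth family of curves and $\cF=\cF(z,\omega,c)$. Define
$$\cL h=\cD h-V'(z)h,\qquad L\rho=\cD\rho+\partial_x\cG_z\rho,\qquad \cG_z\rho(\varphi,x)=\int_\T G\big(z(\varphi,x),z(\varphi,y)\big)\rho(\varphi,y)\,dy.$$
Note that $\cL$ is only $\R$-linear.

\begin{lem}\label{lem-lin}
\begin{enumerate}[label=(\roman*)]
\item For every smooth $h:\T^{d+1}\to\mathbb{C}$,
\begin{equation}\label{normal}
(\cL h)\wedge z_x=L(h\wedge z_x)-h\wedge\partial_x\cF.
\end{equation}
\item Let $0\leqslant k\leqslant d$ and let $\alpha$ be a smooth real function, independent of $x$ if $k\geqslant1$. Then
\begin{equation}\label{tangent}
\cL(\alpha\,\partial_kz)=(\cD\alpha)\,\partial_kz+\alpha\,\partial_k\cF.
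\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{(i)} Put $\rho=h\wedge z_x$ and $V=V(z)$. Then $\rho$ is the outward normal displacement multiplied by $|z_x|$. The formula for the derivative of an integral over a moving domain gives
$$\partial_s\Psi_{z+sh}(w)\big|_{s=0}=\int_\T G(w,z(y))\rho(y)\,dy.$$
The logarithm is uniformly integrable along the curves. Regularizing it therefore shows that this formula also holds for $w$ on the curve, and that $\Psi_{z+sh}(w)$ is $C^1$ in $(s,w)$. By \eqref{V-basic}, the derivative of $\Psi_z(z)$ in the direction $h$ is thus $\cG_z\rho-V\wedge h$. Differentiating the identity $V\wedge z_x=-\partial_x[\Psi_z(z)]$ in the direction $h$, we get
$$V'(z)h\wedge z_x+V\wedge h_x=-\partial_x\cG_z\rho+V_x\wedge h+V\wedge h_x,$$
that is, $V'(z)h\wedge z_x=-\partial_x\cG_z\rho-h\wedge V_x$. Subtracting this from $\cD h\wedge z_x=\cD\rho-h\wedge\partial_x\cD z$ gives \eqref{normal}.

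\textbf{(ii)} It suffices to see that $V'(z)(\alpha\,\partial_kz)=\alpha\,\partial_k(V(z))$. For $k\geqslant1$ this is the chain rule. For $k=0$, take $\chi(x)=x+s\alpha(\varphi,x)$ in \eqref{V-basic} and differentiate at $s=0$.
\end{proof}

The Rankine vortex corresponds to $z_b(x)=be^{\ii x}$. We set $\Lambda=\partial_x\cG_{z_b}$.

\begin{lem}\label{lem-eq}
\begin{enumerate}[label=(\roman*)]
\item For all $j\in\Z$, we have $\Lambda e^{\ii jx}=\ii\big(\Omega_j-\tfrac j2\big)e^{\ii jx}$.
\item At $(z,\omega,c)=(z_b,-\oeq,\frac12)$, we have $\cF=0$ and $\cL\,e^{\ii(x-\psi_k)}=0$ for $1\leqslant k\leqslant d$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{(i)} This follows from $G(be^{\ii x},be^{\ii y})=\log b-\sum_{n\geqslant1}\frac{1-b^{2n}}{n}\cos\big(n(x-y)\big)$.

\textbf{(ii)} Since $[z_b]=b$, formula \eqref{V} gives $V(z_b)=\frac\ii2z_b$, so $\cF=0$. Let $h=\zeta e^{\ii(1-j)x}$ with $\zeta\in\mathbb{C}$ and $j\geqslant1$. The derivative of the first term of \eqref{V} in the direction $h$ is
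$$\frac\ii2e^{\ii x}\int_\T\big([h]-\overline{[h]}\big)dy-\frac12e^{\ii x}\int_\T e^{\ii y}\,\overline{h_x(y)}\,dy.$$
Both integrals vanish, the first one by \eqref{divdiff}. The second term of \eqref{V} then gives
$$V'(z_b)h=\frac12\int_\T b\big(\zeta e^{-\ii jy}+\overline\zeta e^{\ii jy}\big)\frac{\ii be^{\ii y}}{1-b^2e^{\ii(y-x)}}\,dy=\frac\ii2b^{2j}h.$$
Take $j=j_k$ and $\zeta=e^{-\ii\varphi_k}$. Then we also have $\cD h=\ii\big(\Omega_j+\frac{1-j}2\big)h=\frac\ii2b^{2j}h$.
\end{proof}

\subsection{Transversality of the equilibrium frequencies}
\begin{lem}\label{lem-trans}
Let $(l,m)\in\Z^{d}\times\Z$ be nonzero. Let $f$ be either $-\oeq\cdot l+\frac m2$, or $-\oeq\cdot l+\Omega_j-\Omega_{j'}$ with $j-j'=m$ and $|j|,|j'|\notin\bS$. Then
$$\|f\|_{C^q(I)}\lesssim|l|+|m|\lesssim\min_{b\in I}\ \max_{0\leqslant n\leqslant q_0}|f^{(n)}(b)|.$$
\end{lem}
\begin{proof}
The functions $\Omega_j-\frac j2$ are bounded in $C^q(I)$ uniformly in $j$, because $b_1<1$. This gives the first inequality.

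The function $f$ is a combination of monomials $b^p$, where $p$ ranges over a set $\mathcal{M}\supset2\bS$ of at most $d+3$ integers. The coefficient of $b^{2j_k}$ is $-l_k/2$. Therefore
$$\Big(\prod_{p\in\mathcal{M}\setminus\{2j_k\}}\frac{b\partial_b-p}{2j_k-p}\Big)f=-\frac{l_k}2\,b^{2j_k}.$$
This operator has order at most $q_0$. Its coefficients are bounded independently of $\mathcal{M}$, since $|2j_k-p|\geqslant1$ and $|p|/|2j_k-p|\leqslant1+2j_k$. Hence $|l|\lesssim\max_{n\leqslant q_0}|f^{(n)}(b)|$ for every $b\in I$.

Finally, $\Omega_{j+1}-\Omega_j=\frac12\big(1-b^{2j}(1-b^2)\big)\geqslant\frac12b^2$ for $j\geqslant0$. As $\Omega_j$ is odd in $j$, we get $|\Omega_j-\Omega_{j'}|\geqslant\frac12b_0^2|j-j'|$ for all $j,j'\in\Z$. So in both cases $|m|\lesssim|f(b)|+|l|$.
\end{proof}

We shall combine this with a classical sublevel estimate, see \cite[Thm.~17.1]{Ru}. We include the short proof of the version that we need.

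\begin{lem}\label{lem-sub}
Let $g\in C^q(I,\R)$ satisfy $\|g\|_{C^q}\leqslant M$ and $\max_{0\leqslant n\leqslant q_0}|g^{(n)}|\geqslant\rho_0>0$ on $I$. Then, for all $t>0$,
$$\big|\{b\in I:|g(b)|\leqslant t\}\big|\leqslant C(M,\rho_0)\,t^{1/q_0}.$$
\end{lem}
\begin{proof}
We may assume $t<\min(1,\rho_0/2)$. Split $I$ into at most $C(M,\rho_0)$ intervals, on each of which $|g^{(n)}|\geqslant\rho_0/2$ for some fixed $n\leqslant q_0$. Suppose that the sublevel set meets such an interval in measure $\ell>0$. Then $n\geqslant1$, and this intersection contains $n+1$ points at mutual distance at least $\ell/(2n)$. The divided difference of $g$ at these points is a value of $g^{(n)}/n!$ on the interval. Hence $\rho_0/(2\,n!)\leqslant(n+1)\,t\,(2n/\ell)^n$, which bounds $\ell$ as claimed.
\end{proof}

\section{Algebras of functions and operators}
All objects below depend on a parameter $b$ in a nonempty compact set $\cO\subset I$, and $\sigma$ denotes a number in $(0,\sigma_0]$. The norms that we introduce do not increase when $\cO$ or $\sigma$ decreases. No constant depends on $\cO$ or $\sigma$.

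\subsection{Function spaces}
We equip $C^q(I)$ with the algebra norm $\|g\|_{C^q}=\sum_{n\leqslant q}\frac1{n!}\sup_I|g^{(n)}|$. For $f:\cO\to\mathbb{C}$, set
$$|f|_\cO=\inf\big\{\|g\|_{C^q}\ :\ g\in C^q(I),\ g=f\textnormal{ on }\cO\big\}.$$
The functions of finite norm form a Banach algebra, namely the quotient of $C^q(I)$ by a closed ideal. When $f$ is real, it suffices to consider real extensions $g$. If $f$ is real and $|f|\geqslant t$ on $\cO$ for some $t\in(0,1]$, then
\begin{equation}\label{inverse}
|1/f|_\cO\lesssim t^{-q-1}\big(1+|f|_\cO\big)^q.
\end{equation}
Indeed, fix $\chi\in C^\infty(\R)$ with $\chi(s)=1/s$ for $|s|\geqslant1$. If $g$ extends $f$, then $t^{-1}\chi(g/t)$ extends $1/f$.

For a function $f$ on $\cO\times\T^n$ with Fourier coefficients $f_p:\cO\to\mathbb{C}$, set
$$\|f\|_\sigma=\sum_{p\in\Z^n}|f_p|_\cO\,e^{\sigma|p|},\qquad \|f\|_{\sigma,2}=\sum_{p\in\Z^n}\langle p\rangle^2|f_p|_\cO\,e^{\sigma|p|}.$$
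Functions of finite norm are real analytic on $\T^n$, and $\|\cdot\|_\sigma$ is a Banach algebra norm. Conjugation and averaging in one variable do not increase it. By \eqref{divdiff},
\begin{equation}\label{divdiff-est}
\|[f]\|_\sigma+\|\partial_x[f]\|_\sigma\lesssim\|f\|_{\sigma,2}.
\end{equation}
An integral operator $\rho\mapsto\int_\T K(\varphi,x,y)\rho(\varphi,y)\,dy$ has operator norm at most $\|K\|_\sigma$. The kernel of a product of two such operators has norm at most the product of the norms of their kernels.

\subsection{Operators}
For $1\leqslant k\leqslant d$, put
$$\rho^{(k)}(\varphi)=2\int_\T\rho\,\sin\psi_k\,dx,\qquad P\rho=\rho-\sum_{k=1}^d\rho^{(k)}\sin\psi_k.$$
Then $P$ is a projector onto $Y=\{\rho:\rho^{(1)}=\dots=\rho^{(d)}=0\}$. Let $J=\Z\setminus(-\bS)$. The space $Y$ has the orthogonal basis $(\be_{l,j})_{l\in\Z^d,\,j\in J}$ defined below, together with two maps on the indices:
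$$\begin{array}{llll}
\be_{l,j}=e^{\ii(l\cdot\varphi+jx)}, & j^*=j, & \bar\jmath=-j, & \textnormal{if }j\in J\setminus\bS,\\[2pt]
\be_{l,j}=e^{\ii l\cdot\varphi}\cos\psi_k,\qquad & j^*=0,\qquad & \bar\jmath=j,\qquad & \textnormal{if }j=j_k\in\bS.
\end{array}$$
On $Y$, the norm $\|\sum\rho_{l,j}\be_{l,j}\|_\sigma$ is equivalent to $\sum|\rho_{l,j}|_\cO\,e^{\sigma(|l|+|j|)}$. By Lemma \ref{lem-eq}-(i),
\begin{equation}\label{diag}
P\cD\,\be_{l,j}=\ii(\omega\cdot l+cj^*)\be_{l,j},\qquad P\Lambda\,\be_{l,j}=\ii\big(\Omega_{j^*}-\tfrac{j^*}2\big)\be_{l,j}.
\end{equation}

By a \emph{matrix} we mean an operator on $Y$ of the form $A\be_{l',j'}=\sum_{l,j}A_{jj'}(l)\,\be_{l+l',j}$. We set
$$\|A\|_\sigma=\sum_{l,j,j'}|A_{jj'}(l)|_\cO\,e^{\sigma(|l|+|j|+|j'|)}.$$
Then $\|AB\|_\sigma\leqslant\|A\|_\sigma\|B\|_\sigma$ and $\|A\rho\|_\sigma\lesssim\|A\|_\sigma\|\rho\|_\sigma$. If $\|B\|_\sigma\leqslant\frac12$, the Neumann series shows that $\Id+B$ is invertible and $\|(\Id+B)^{-1}-\Id\|_\sigma\leqslant1$. If $\mathcal{K}$ is the integral operator with kernel $K$, then
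\begin{equation}\label{kernel-matrix}
\|P\mathcal{K}|_Y\|_\sigma\lesssim\|K\|_\sigma.
\end{equation}
Indeed, a kernel $e^{\ii(l\cdot\varphi+jx+j'y)}$ produces a single entry, of modulus at most $1$, whose indices have total size at most $|l|+|j|+|j'|+2$.

Consider an operator that maps real functions to real functions. We call it \emph{reversible} if it reverses their parity, and \emph{reversibility preserving} if it preserves it. Both $\overline{\be_{l,j}}$ and $\be_{l,j}(-\varphi,-x)$ equal $\be_{-l,\bar\jmath}$. So for a matrix these two properties read, respectively,
\begin{equation}\label{rev}
A_{\bar\jmath\bar\jmath'}(-l)=-A_{jj'}(l)\in\ii\R\qquad\textnormal{and}\qquad A_{\bar\jmath\bar\jmath'}(-l)=A_{jj'}(l)\in\R.
\end{equation}

\section{The two functionals and their regularity}
We now rescale the unknown and remove the directions tangent to the torus. We then define the two errors that the iteration will send to zero.

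\subsection{Tangent and normal directions}
Given the amplitudes $\mathtt{a}$ of Theorem \ref{main}, set
$$\eps=|\mathtt{a}|,\qquad a_k=\max\big(\mathtt{a}_{j_k},\eps^{\frac32}\big)\in\big[\eps^{\frac32},\eps\big].$$
This lower bound makes all our estimates uniform in the ratios of the amplitudes. The differences $a_k-\mathtt{a}_{j_k}$ will be absorbed in $\mathtt{p}$. We look for $z$ in the form
\begin{equation}\label{ansatz}
z=z_b+\hl+\eps^{\frac32}u,\qquad \hl=\frac1b\sum_{k=1}^da_k\,e^{\ii(x-\psi_k)},\qquad u\textnormal{ even}.
\end{equation}
We normalize the tangent vectors to the torus and take their normal components:
\begin{equation}\label{tk}
t_0=z_x,\qquad t_k=-\frac{\partial_kz}{a_k}=\frac\ii b\,e^{\ii(x-\psi_k)}-\frac{\eps^{3/2}}{a_k}\,\partial_ku,\qquad s_k=t_k\wedge z_x\qquad(1\leqslant k\leqslant d).
\end{equation}
These functions are odd, and we shall see that $s_k$ is close to $\sin\psi_k$. Let $M(\varphi)$ be the $d\times d$ array $M_{kk'}=s_{k'}^{(k)}$. The projector onto $Y$ along $s_1,\dots,s_d$ is
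\begin{equation}\label{Pi}
\Pi\rho=\rho-\sum_{k=1}^d\pi_k(\rho)\,s_k,\qquad \pi_k(\rho)=\sum_{k'=1}^d(M^{-1})_{kk'}\,\rho^{(k')}.
\end{equation}
If $\rho$ is real and has a parity, then $\pi_k(\rho)$ is a real function of $\varphi$ with the opposite parity. Thus $\Pi$ is reversibility preserving.

\begin{lem}\label{lem-reg}
There are $\delta,\eps_1\in(0,\frac12)$ such that the following holds for $\eps\leqslant\eps_1$, for even $u$ and real $\omega,c$ with
$$\|u\|_{\sigma,2}+|\omega+\oeq|_\cO+|c-\tfrac12|_\cO\leqslant\delta.$$
\begin{enumerate}[label=(\roman*)]
\item Each $z(\varphi,\cdot)$ is a curve, and for $\|h\|_{\sigma,2}\leqslant\delta$,
$$\|V'(z)h\|_\sigma\lesssim\|h\|_{\sigma,2},\qquad\|V(z+h)-V(z)-V'(z)h\|_\sigma\lesssim\|h\|_{\sigma,2}^2.$$
\item The functions $t_k$, $s_k$, $1/z_x$ and the operators $\pi_k$, $\Pi$ are bounded by a constant for $\|\cdot\|_\sigma$.
\item We have $\Pi L|_Y=P(\cD+\Lambda)+A$, where $A$ is a reversible matrix. The map $(u,\omega,c)\mapsto A$ is uniformly Lipschitz from the norms above to $\|\cdot\|_\sigma$.
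\item At $(u,\omega,c)=(0,-\oeq,\frac12)$, we have $\|\cF\|_\sigma\lesssim\eps^2$ and $\|A\|_\sigma\lesssim\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{(i)} We have $\|z-z_b\|_{\sigma,2}\lesssim\eps$, so $z(\varphi,\cdot)$ is a curve. The denominators in \eqref{V} are $\overline{[z]}$ and $1-\overline{z(x)}z(y)$. At $z_b$ they equal $b$ and $1-b^2e^{\ii(y-x)}$. These have bounded inverses for $\|\cdot\|_\sigma$, because
$$\sum_{n\geqslant0}\|b^{2n}\|_{C^q}\,e^{2n\sigma_0}\lesssim\sum_{n\geqslant0}\langle n\rangle^qb_1^n<\infty.$$
By \eqref{divdiff-est}, $V$ is built from bounded $\R$-linear maps, products, and inversions near these two elements. It is therefore smooth from a ball of fixed radius around $z_b$ for $\|\cdot\|_{\sigma,2}$ into the algebra with norm $\|\cdot\|_\sigma$, and its first two derivatives are uniformly bounded there.

\textbf{(ii)} The bounds on $t_k$, $s_k$ and $1/z_x$ follow from \eqref{tk}, $\eps^{3/2}\leqslant a_k$ and the Neumann series. Since $\frac\ii be^{\ii(x-\psi_k)}\wedge\partial_xz_b=\sin\psi_k$, we also have $\|s_k-\sin\psi_k\|_\sigma\lesssim\eps+\delta$. So $M$ is close to the identity. It follows that $M^{-1}$ and the kernel of the integral operator $\Id-\Pi$ are bounded and Lipschitz in $u$.

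\textbf{(iii)} The singular term $\log|e^{\ii x}-e^{\ii y}|$ cancels in the kernel of $\cG_z-\cG_{z_b}$. Thus $\mathcal{K}=\partial_x\cG_z-\Lambda$ has kernel $K_z-K_{z_b}$, where
$$K_z=\textnormal{Re}\bigg(\frac{\partial_x[z]}{[z]}+\frac{\overline{z_x(x)}\,z(y)}{1-\overline{z(x)}z(y)}\bigg).$$
As in (i), the map $z\mapsto K_z$ is Lipschitz from $\|\cdot\|_{\sigma,2}$ to $\|\cdot\|_\sigma$ near $z_b$. Next, Lemma \ref{lem-eq}-(i) shows that $(\Id-P)(\cD+\Lambda)$ coincides on $Y$ with the integral operator $\mathcal{T}$ whose kernel is
$$-2\sum_{k=1}^d\big(\omega_k+\Omega_{j_k}+(c-\tfrac12)j_k\big)\sin(\varphi_k+j_kx)\cos(\varphi_k+j_ky).$$
Since $\Pi P=P$ and $\Pi=P\Pi$, the decomposition holds with $A=P\Pi(\mathcal{K}+\mathcal{T})|_Y$. The Lipschitz bound follows from (ii) and \eqref{kernel-matrix}. The operators $\cD$, $\Lambda$ and $L$ are reversible, because $z$ is even and $G(\overline w,\overline\xi)=G(w,\xi)$. Hence so is $A$.

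\textbf{(iv)} The first bound is Taylor's formula at $z_b$ together with Lemma \ref{lem-eq}-(ii). For the second, $\mathcal{T}=0$ and $\|K_z-K_{z_b}\|_\sigma\lesssim\eps$.
\end{proof}

\subsection{Invariance and reducibility errors}
\begin{defin}\label{def-state}
A \emph{state} on $(\cO,\sigma)$ is a tuple $X=(u,\omega,c,B,\kappa)$ with finite norm
$$\|X\|_\sigma=\|u\|_{\sigma,2}+|\omega|_\cO+|c|_\cO+\|B\|_\sigma+\|\kappa\|_\sigma.$$
Here $u$ is even, $\omega$ and $c$ are real, and $B$ is a reversibility preserving matrix. The matrix $\kappa$ is diagonal, $\kappa\be_{l,j}=\kappa_j\be_{l,j}$, with $\kappa_{\bar\jmath}=-\kappa_j\in\R$. We set $X_0=(0,-\oeq,\frac12,0,0)$.
\end{defin}
Note that $\kappa_j=0$ when $j^*=0$, since then $\bar\jmath=j$. To a state with $\|X-X_0\|_\sigma\leqslant\delta$ we associate $\Phi=\Id+B$ and the reversible operator $\cN=P(\cD+\Lambda)+\ii\kappa$ on $Y$. By \eqref{diag},
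$$\cN\be_{l,j}=\ii(\omega\cdot l+\mu_j)\be_{l,j},\qquad\mu_j=\Omega_{j^*}+(c-\tfrac12)j^*+\kappa_j=-\mu_{\bar\jmath}.$$
The two errors are
\begin{equation}\label{errors}
\cE(X)=\eps^{-\frac32}\cF(z,\omega,c),\qquad \cR(X)=\Phi^{-1}\,\Pi L\,\Phi-\cN.
\end{equation}
The function $\cE(X)$ is odd and the matrix $\cR(X)$ is reversible. By Lemma \ref{lem-reg}-(iv),
\begin{equation}\label{start}
\|\cE(X_0)\|_{\sigma_0}\lesssim\eps^{\frac12},\qquad\|\cR(X_0)\|_{\sigma_0}\lesssim\eps.
\end{equation}

\section{Newton iteration and measure of the Cantor set}
In this last section we select the non-resonant radii, carry out one Newton step, and iterate it to prove Theorem \ref{main}.

\subsection{Measure estimate}
Given a state $X$ on $(\cO,\sigma)$ and $\gamma\in(0,1)$, let $\cO(X,\gamma)$ be the compact set of $b\in\cO$ such that
\begin{equation}\label{melnikov}
\begin{aligned}
|\omega\cdot l+cj|&\geqslant\gamma\langle l,j\rangle^{-\tau}&&\textnormal{for all }(l,j)\in\Z^{d+1}\setminus\{0\},\\
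|\omega\cdot l+\mu_j-\mu_{j'}|&\geqslant\gamma\langle l,j,j'\rangle^{-\tau}&&\textnormal{for all }(l,j,j')\in\Z^d\times J^2\textnormal{ with }(l,j^*-j'^*)\neq0.
\end{aligned}
\end{equation}
Since $\mu_0=0$, the second line includes the divisors $\omega\cdot l+\mu_j$ with $(l,j^*)\neq0$.

\begin{lem}\label{lem-meas}
If $\delta$ is small enough and $\|X-X_0\|_\sigma\leqslant\delta$, then $|\cO\setminus\cO(X,\gamma)|\lesssim\gamma^{1/q_0}$.
\end{lem}
\begin{proof}
Consider one divisor in \eqref{melnikov}. Put $m=j$ in the first line and $m=j^*-j'^*$ in the second. The divisor differs from a function $f$ of Lemma \ref{lem-trans} by a term whose $|\cdot|_\cO$ norm is $\lesssim\delta(|l|+|m|)$. By the definition of this norm, the divisor has a real extension $\widetilde f$ to $I$ with $\|\widetilde f-f\|_{C^q}\lesssim\delta(|l|+|m|)$. For small $\delta$, Lemma \ref{lem-sub} applies to $\widetilde f/(|l|+|m|)$ with uniform $M$ and $\rho_0$. Summing over the divisors, we get
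\[|\cO\setminus\cO(X,\gamma)|\lesssim\gamma^{\frac1{q_0}}\sum_{(l,j,j')\in\Z^{d+2}}\langle l,j,j'\rangle^{-d-3}\lesssim\gamma^{\frac1{q_0}}.\qedhere\]
\end{proof}
From now on $\delta$ is fixed so that Lemmata \ref{lem-reg} and \ref{lem-meas} hold.

\subsection{The Newton step}
\begin{prop}\label{prop-step}
There is a constant $N\geqslant1$ with the following property. Let $\eps\leqslant\eps_1$, $0<\gamma\leqslant\delta/2$, $N\gamma<\sigma\leqslant\sigma_0$ and $\eta=\gamma^N$. Let $X$ be a state on $(\cO,\sigma)$ such that $\cO_+=\cO(X,\gamma)$ is nonempty and
$$\|X-X_0\|_\sigma\leqslant\tfrac\delta2,\qquad\|\cE(X)\|_\sigma\leqslant\eta^2,\qquad\|\cR(X)\|_\sigma\leqslant\eta.$$
Set $\sigma_+=\sigma-N\gamma$ and $\eta_+=\eta^{4/3}$. Then there is a state $X_+$ on $(\cO_+,\sigma_+)$ with
$$\|X_+-X\|_{\sigma_+}\leqslant\gamma,\qquad\|\cE(X_+)\|_{\sigma_+}\leqslant\eta_+^2,\qquad\|\cR(X_+)\|_{\sigma_+}\leqslant\eta_+.$$
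\end{prop}
\begin{proof}
All norms are taken over $\cO_+$, and we write $\cE=\cE(X)$, $\cR=\cR(X)$. For a scalar, a function or a matrix $Q$, the notation
$$Q=\tO(\eta^n)\qquad\textnormal{means}\qquad\|Q\|_{\sigma-C\gamma}\leqslant\gamma^{-C}\eta^n,$$
with a constant $C$ that does not depend on $N$. We shall meet finitely many such constants, and we choose $N$ larger than all of them at the end. Constant factors are absorbed in this notation because $\gamma\leqslant\frac12$. Orders add under products, and the bounded operators of Lemma \ref{lem-reg} preserve them.

We have $\sup_{t\geqslant0}(1+t)^pe^{-\gamma t}\leqslant C_p\gamma^{-p}$. Hence orders are also preserved when the coefficients of $Q$ are multiplied by factors of polynomial growth in the indices. This covers differentiation. It also covers division by the divisors in \eqref{melnikov}, since by \eqref{inverse} their inverses have norm $\lesssim\gamma^{-q-1}\langle l,j,j'\rangle^{\tau(q+1)+q}$.

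\smallskip\noindent
$\blacktriangleright$ \textbf{Step 1: normal correction.} The function $\Phi^{-1}\Pi(\cE\wedge z_x)\in Y$ is real and odd. So it has no component on the real even functions $\be_{0,j}$ with $j^*=0$. On all other basis vectors, the eigenvalue of $\cN$ is $\ii$ times a divisor in \eqref{melnikov}. Dividing, we obtain a real even function $w\in Y$ with
$$\cN w=-\Phi^{-1}\Pi(\cE\wedge z_x),\qquad w=\tO(\eta^2).$$
Let $\nu=-\ii/\overline{z_x}$. This function is even, $\nu\wedge z_x=1$, and every complex function $F$ decomposes as
\begin{equation}\label{frame}
F=\textnormal{Re}(F/z_x)\,t_0+(F\wedge z_x)\,\nu.
\end{equation}
Set $h_1=(\Phi w)\nu$ and $\cE_1=\cE+\cL h_1$. Then $h_1$ is even, $\cE_1$ is odd, and both are $\tO(\eta^2)$. By \eqref{normal} and \eqref{errors},
\begin{equation}\label{step1}
\begin{aligned}
\Pi(\cE_1\wedge z_x)&=\Pi(\cE\wedge z_x)+\Phi(\cN+\cR)w-\eps^{\frac32}\Pi(h_1\wedge\partial_x\cE)\\
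&=\Phi\cR w-\eps^{\frac32}\Pi(h_1\wedge\partial_x\cE)=\tO(\eta^3).
\end{aligned}
\end{equation}

\smallskip\noindent
$\blacktriangleright$ \textbf{Step 2: tangential correction and new frequencies.} Define
$$f_k=\pi_k(\cE_1\wedge z_x)\quad(1\leqslant k\leqslant d),\qquad F=\cE_1-\sum_{k=1}^df_kt_k,\qquad f_0=\textnormal{Re}(F/z_x).$$
The functions $f_0,\dots,f_d$ are real, even and $\tO(\eta^2)$, and only $f_0$ depends on $x$. By \eqref{Pi}, $F\wedge z_x=\Pi(\cE_1\wedge z_x)$. Therefore \eqref{frame} and \eqref{step1} give
$$\cE_1=\sum_{k=0}^df_kt_k+\tO(\eta^3).$$
Put $\beta_k=-\int_{\T^{d+1}}f_k$. By the first line of \eqref{melnikov}, the equation $\cD\alpha_k+\beta_k+f_k=0$ has a real odd solution $\alpha_k=\tO(\eta^2)$, which is independent of $x$ for $k\geqslant1$. The function
$$h=h_1+\sum_{k=0}^d\alpha_kt_k$$
is even and $\tO(\eta^2)$. By \eqref{tangent}, the difference $\cL(\alpha_kt_k)-(\cD\alpha_k)t_k$ equals $\eps^{3/2}\alpha_0\partial_x\cE$ if $k=0$, and $-\eps^{3/2}a_k^{-1}\alpha_k\partial_k\cE$ otherwise. It is thus $\tO(\eta^4)$, and
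\begin{equation}\label{step2}
\cE+\cL h+\sum_{k=0}^d\beta_kt_k=\tO(\eta^3).
\end{equation}
We set $u_+=u+h$, $\omega_+=\omega+\widehat\omega$ and $c_+=c+\widehat c$, where
$$\widehat\omega_k=-\eps^{\frac32}a_k^{-1}\beta_k=\tO(\eta^2),\qquad\widehat c=\eps^{\frac32}\beta_0=\tO(\eta^2).$$
With $\widehat\cD=\widehat\omega\cdot\partial_\varphi+\widehat c\,\partial_x$, this choice gives $\widehat\cD z=\eps^{3/2}\sum_{k=0}^d\beta_kt_k$.

\smallskip\noindent
$\blacktriangleright$ \textbf{Step 3: correction of $\Phi$ and of the eigenvalues.} The entries $\cR_{jj'}(l)$ to which \eqref{melnikov} attaches no divisor are those with $l=0$ and $j^*=j'^*$. If $j^*=j'^*=0$, then $\bar\jmath=j$ and $\bar\jmath'=j'$, so the entry vanishes by \eqref{rev}. Otherwise $j=j'$. Write $\cR_{jj}(0)=\ii\widehat\kappa_j$, so that $\widehat\kappa_{\bar\jmath}=-\widehat\kappa_j\in\R$ by \eqref{rev}. Define
$$W_{jj'}(l)=\frac{\ii\,\cR_{jj'}(l)}{\omega\cdot l+\mu_j-\mu_{j'}}\quad\textnormal{if }(l,j^*-j'^*)\neq0,\qquad W_{jj'}(l)=0\quad\textnormal{otherwise}.$$
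Then $W$ is reversibility preserving by \eqref{rev}, the matrices $W$ and $\widehat\kappa$ are $\tO(\eta)$, and
\begin{equation}\label{step3}
\cN W-W\cN+\cR=\ii\widehat\kappa.
\end{equation}
We set $\Phi_+=\Id+B_+=\Phi(\Id+W)$ and $\kappa_+=\kappa+\widehat\kappa$.

\smallskip\noindent
$\blacktriangleright$ \textbf{Step 4: the new errors.} We have built a state $X_+$ with $X_+-X=\tO(\eta)$. For $N$ large, the norms of $X_+-X$ and $W$ at a width $\sigma-C\gamma$ are at most $\gamma\leqslant\delta/2$. So Lemma \ref{lem-reg} applies to $X_+$, and $\Phi_+$ and $\Id+W$ have bounded inverses. By \eqref{step2} and Lemma \ref{lem-reg}-(i),
$$\cE(X_+)=\Big(\cE+\cL h+\sum_{k=0}^d\beta_kt_k\Big)+\widehat\cD h-\eps^{-\frac32}\Big(V(z+\eps^{\frac32}h)-V(z)-\eps^{\frac32}V'(z)h\Big)=\tO(\eta^3).$$
When $X$ is replaced by $X_+$, the operator $\Pi L|_Y$ increases by $P\widehat\cD+A_+-A$, and $\cN$ increases by $P\widehat\cD+\ii\widehat\kappa$. Moreover, \eqref{step3} gives
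$$(\cN+\cR)(\Id+W)=(\Id+W)(\cN+\ii\widehat\kappa)+\cR W-\ii W\widehat\kappa.$$
Hence
$$\cR(X_+)=(\Id+W)^{-1}\big(\cR W-\ii W\widehat\kappa\big)+\Phi_+^{-1}\Big(P\widehat\cD B_+-B_+P\widehat\cD+(A_+-A)\Phi_+\Big).$$
The first term is $\tO(\eta^2)$. By \eqref{diag}, the commutator has entries $\ii\big(\widehat\omega\cdot l+\widehat c\,(j^*-j'^*)\big)(B_+)_{jj'}(l)$, so it is $\tO(\eta^2)$. By Lemma \ref{lem-reg}-(iii), $A_+-A=\tO(\eta^2)$ as well. Thus $\cR(X_+)=\tO(\eta^2)$.

Finally, let $C\geqslant1$ be the largest constant that has occurred, and take $N=3C$. Then $\gamma^{-C}=\eta^{-1/3}$ and $\gamma^{-C}\eta\leqslant\gamma$, which gives the three required estimates.
\end{proof}

\subsection{Convergence and return to polar coordinates}
\begin{proof}[Proof of Theorem \ref{main}]
$\blacktriangleright$ \textbf{Convergence.} Set
$$\gamma_0=\eps^{\frac1{5N}},\qquad\gamma_{n+1}=\gamma_n^{\frac43},\qquad\eta_n=\gamma_n^N,\qquad\sigma_{n+1}=\sigma_n-N\gamma_n,\qquad\cO_0=I.$$
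For small $\eps$ we have $\sum_n\gamma_n\leqslant2\gamma_0\leqslant\min\big(\frac\delta2,\frac{\sigma_0}{2N}\big)$ and $\sum_n\gamma_n^{1/q_0}\leqslant2\gamma_0^{1/q_0}$. Since $\eta_0=\eps^{1/5}$, the bounds \eqref{start} give $\|\cE(X_0)\|_{\sigma_0}\leqslant\eta_0^2$ and $\|\cR(X_0)\|_{\sigma_0}\leqslant\eta_0$.

By induction, Proposition \ref{prop-step} and Lemma \ref{lem-meas} produce states $X_n$ on $(\cO_n,\sigma_n)$, with $\cO_{n+1}=\cO_n(X_n,\gamma_n)$ and $\sigma_n\geqslant\sigma_0/2$, such that
$$\|X_{n+1}-X_n\|_{\sigma_{n+1}}\leqslant\gamma_n,\qquad\|\cE(X_n)\|_{\sigma_n}\leqslant\eta_n^2,\qquad\|\cR(X_n)\|_{\sigma_n}\leqslant\eta_n,\qquad|\cO_n\setminus\cO_{n+1}|\lesssim\gamma_n^{1/q_0}.$$
The last bound ensures that the sets stay nonempty. On $\cO_*=\bigcap_n\cO_n$, the states converge at width $\sigma_0/2$ to a state $X=(u,\omega,c,B,\kappa)$ with
$$\|X-X_0\|_{\sigma_0/2}\leqslant2\gamma_0,\qquad\cF(z,\omega,c)=0.$$
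Let $\cO_\infty=\cO_*(X,\gamma_0)$. On this compact set $(\omega,c)$ is Diophantine, and Lemma \ref{lem-meas} gives $|I\setminus\cO_\infty|\lesssim\gamma_0^{1/q_0}$. On $\cO_\infty$ the function $\omega_1/c$ takes only irrational values. It also has a strictly decreasing continuous extension to $I$, namely one that is $C^1$-close to $-2\Omega_{j_1}$. So $\cO_\infty$ contains no interval.

\smallskip\noindent
$\blacktriangleright$ \textbf{Polar coordinates.} Fix $b\in\cO_\infty$. In this paragraph, the $O$ terms are measured in $C^s(\T^{d+1})$ for any $s$, with constants depending on $s$. By \eqref{ansatz}, $z=|z|e^{\ii(x+g)}$, where $g$ is real, odd and analytic, and
$$g=O(\eps),\qquad\tfrac12\big(|z|^2-b^2\big)=\sum_{k=1}^da_k\cos\psi_k+O(\eps^{\frac32}).$$
The relation $\theta=x+g(\varphi,x)$ is inverted by $x=\theta+\widetilde g(\varphi,\theta)$, where $\widetilde g=O(\eps)$ is again real, odd and analytic. So $z(\varphi,\cdot)$ parametrizes the polar graph of the even analytic function $R(\varphi,\theta)=|z|(\varphi,\theta+\widetilde g)$. Since $|a_k-\mathtt{a}_{j_k}|\leqslant\eps^{3/2}$,
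\begin{equation}\label{expansion}
\tfrac12\big(R^2-b^2\big)=\sum_{k=1}^d\mathtt{a}_{j_k}\cos(\varphi_k+j_k\theta)+O(\eps^{\frac32}).
\end{equation}

\smallskip\noindent
$\blacktriangleright$ \textbf{Normalization of the area.} We label each solution by the radius $\widehat b>0$ defined by
$$\widehat b^{\,2}=\int_{\T^{d+1}}R^2\,d\varphi\,d\theta=\int_{\T^{d+1}}z\wedge z_x\,d\varphi\,dx.$$
Insert \eqref{ansatz} in the last integral. The terms linear in $\hl$ have zero mean in $\varphi$, so $|\widehat b-b|_{\cO_\infty}\lesssim\eps^{3/2}$. Thus $b\mapsto\widehat b$ extends to a map on $I$ that is $O(\eps^{3/2})$-close to the identity in $C^1$, and in particular is a diffeomorphism onto its image. The set
$$\mathcal{C}_\infty=\widehat b(\cO_\infty)\cap(b_0,b_1)$$
is therefore relatively closed and nowhere dense, and $b_1-b_0-|\mathcal{C}_\infty|\lesssim\gamma_0^{1/q_0}+\eps^{3/2}$.

For $\widehat b=\widehat b(b)\in\mathcal{C}_\infty$, put $r=\frac12(R^2-\widehat b^{\,2})$ and $\omega_{\textnormal{pe}}=\omega(b)$. Then $|\omega_{\textnormal{pe}}+\oeq(\widehat b)|\lesssim\gamma_0+\eps^{3/2}$. The functional $\cF$ does not depend on the reference radius. So Lemma \ref{lem-V}-(ii) shows that $r(\omega_{\textnormal{pe}}t,\theta)$ solves \eqref{eq-r} with radius $\widehat b$. By that equation, $\int_\T r\,d\theta$ is constant along the dense orbit $\varphi=\omega_{\textnormal{pe}}t$. Its mean in $\varphi$ is zero, so it vanishes. By \eqref{expansion}, the function
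$$\mathtt{p}(\varphi,\theta)=r(\varphi,\theta)-\sum_{k=1}^d\mathtt{a}_{j_k}\cos(\varphi_k+j_k\theta)$$
has all the stated properties. Since $\gamma_0\to0$ as $\mathtt{a}\to0$, the theorem is proved.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} T. Alazard, C. Shao, \emph{Paracomposition operators and paradifferential reducibility}, arXiv:2410.17211.
\bibitem{BBHM} P. Baldi, M. Berti, E. Haus, R. Montalto, \emph{Time quasi-periodic gravity water waves in finite depth}, Invent. Math. 214 (2018), 739--911.
\bibitem{BBM} D. Bambusi, M. Berti, E. Magistrelli, \emph{Degenerate KAM theory for partial differential equations}, J. Differential Equations 250 (2011), 3379--3397.
\bibitem{BB} M. Berti, P. Bolle, \emph{A Nash--Moser approach to KAM theory}, Fields Inst. Commun. 75 (2015), 255--284.
\bibitem{BHM} M. Berti, Z. Hassainia, N. Masmoudi, \emph{Time quasi-periodic vortex patches of Euler equation in the plane}, Invent. Math. 233 (2023), 1279--1391.
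\bibitem{Bu} J. Burbea, \emph{Motions of vortex patches}, Lett. Math. Phys. 6 (1982), 1--16.
\bibitem{CFH} C. Caracciolo, J.-Ll. Figueras, A. Haro, \emph{A parametrization algorithm to compute lower dimensional elliptic tori in Hamiltonian systems}, arXiv:2405.06432.
\bibitem{CMP} L. Corsi, R. Montalto, M. Procesi, \emph{Almost-periodic response solutions for a forced quasi-linear Airy equation}, J. Dynam. Differential Equations 33 (2021), 1231--1267.
\bibitem{FR} L. Franzoi, E. Roulley, \emph{Quasi-periodic traveling electron layers}, arXiv:2605.25885.
\bibitem{GZ} J. Geng, G. Zhou, \emph{Quasi-periodic traveling waves for the quasi-geostrophic equation on the $\beta$-plane}, arXiv:2612.16460.
\bibitem{GIP} J. G\'omez-Serrano, A. D. Ionescu, J. Park, \emph{Quasiperiodic solutions of the generalized SQG equation}, arXiv:2303.03992.
\bibitem{HHM} Z. Hassainia, T. Hmidi, N. Masmoudi, \emph{KAM theory for active scalar equations}, arXiv:2110.08615.
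\bibitem{HHR} Z. Hassainia, T. Hmidi, E. Roulley, \emph{Invariant KAM tori around annular vortex patches for 2D Euler equations}, arXiv:2302.01311.
\bibitem{HR} Z. Hassainia, E. Roulley, \emph{Boundary effects on the emergence of quasi-periodic solutions for Euler equations}, arXiv:2202.10053.
\bibitem{HmR} T. Hmidi, E. Roulley, \emph{Time quasi-periodic vortex patches for quasi-geostrophic shallow-water equations}, arXiv:2110.13751.
\bibitem{HHHM} F. de la Hoz, Z. Hassainia, T. Hmidi, J. Mateu, \emph{An analytical and numerical study of steady patches in the disc}, Anal. PDE 9 (2016), 1609--1670.
\bibitem{LGJV} R. de la Llave, A. Gonz\'alez, \`A. Jorba, J. Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity 18 (2005), 855--895.
\bibitem{LV} A. Luque, J. Villanueva, \emph{A KAM theorem without action-angle variables for elliptic lower dimensional tori}, Nonlinearity 24 (2011), 1033--1080.
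\bibitem{MB} A. J. Majda, A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
\bibitem{Mo} J. Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. 169 (1967), 136--176.
\bibitem{Ru} H. R\"ussmann, \emph{Invariant tori in non-degenerate nearly integrable Hamiltonian systems}, Regul. Chaotic Dyn. 6 (2001), 119--204.
\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.
\bibitem{ZHR} N. J. Zabusky, M. H. Hughes, K. V. Roberts, \emph{Contour dynamics for the Euler equations in two dimensions}, J. Comput. Phys. 30 (1979), 96--106.
\end{thebibliography}
\end{document}
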